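\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Periodic outer billiard orbits about hyperbolic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dogru and Tabachnikov conjectured that the outer billiard about any convex
polygon in the hyperbolic plane has a periodic orbit, possibly at infinity.
We prove this (i) for every polygon whose rotation number at infinity exceeds
$1/3$ or lies in an explicit set of full measure, and (ii) with no condition
on the rotation number, for regular polygons, centrally symmetric
quadrilaterals and two wider classes of symmetric polygons. The general case
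remains open.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a compact convex polygon in the hyperbolic plane $\HH$. From a point
$z \notin P$ draw the geodesic ray which touches $P$ and leaves it on the left.
If the ray touches $P$ at a single vertex, then $Tz$ is the image of $z$ under
the half-turn about that vertex. If it runs along a side, then $Tz$ is not
defined. The map $T$ is the outer billiard about $P$. The same construction
gives a homeomorphism of the circle at infinity, whose rotation number we
denote by $\rho$.

In the Euclidean plane every polygonal outer billiard has a periodic orbit, by
a theorem of Culter \cite{T2}. The proof uses the description of $T^2$ far from
the table by translations, and does not carry over to $\HH$. Dogru and
Tabachnikov \cite{DT} began the study of the hyperbolic case, which led to the
conjecture that every polygon has a periodic orbit, either in $\HH$ or at
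infinity (see \cite{T3}). There is a periodic orbit at infinity exactly when
$\rho$ is rational, so the conjecture is a statement about irrational $\rho$.
Background on outer billiards can be found in \cite{T1,S}.

We prove that {\em for almost every number $\rho$, every convex polygon with
rotation number $\rho$ has periodic orbits of arbitrarily large period in
$\HH$}, and that {\em the conjecture holds for every regular polygon and every
centrally symmetric quadrilateral} (Theorem \ref{main}). The orbits are found
by minimizing the angle of rotation of a product of half-turns. The minimizer
is an orbit provided the minimum is less than $\pi$. We obtain this bound in
three ways: by a perturbation (Theorem \ref{odd}), by counting singularities
(Theorem \ref{sides}), and by an integral inequality (Theorem \ref{perim}).
This falls short of the whole conjecture. The cases left open are described in
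Section \ref{ext}.

\section{Statement of results}

For an $n$-gon one has $\rho \ge 1/n$, with equality for the large polygons of
\cite{DT}, and $\rho$ tends to $1/2$ as the polygon shrinks to a point. Since
$\rho$ depends continuously on $P$, all irrational values in between occur.
Apart from rational $\rho$, the cases of the conjecture which we know of in the
literature are triangles and tables taken from regular tilings of $\HH$
\cite{DT,DFM}.

A {\em periodic orbit} will always mean an orbit in $\HH$ at each point of
which $T$ is defined. Each point of such an orbit is the center of a disc on
which a power of $T$ is a rotation.

\begin{theorem}\label{odd}
Let $p \ge 1$ and suppose $\rho > p/(2p+1)$. Then $T^{2p+1}$ has a fixed point.
In particular, if $\rho > 1/3$ then there is an orbit of period three.
\end{theorem}

For $p=1$ this is a hyperbolic version of the classical construction of a
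three-periodic orbit from an inscribed triangle of maximal area \cite{T1}. That
construction is the model for the minimization used below.

For the other results we fix the following {\em notation}. The polygon $P$ has
$n$ sides and perimeter $L$, and is invariant under a counterclockwise rotation
$R$ through the angle $2\pi/r$. The value $r=1$ is always allowed. Put
$$m = n/r, \qquad \sigma = r\rho .$$
If $\sigma$ is irrational, let $\sigma = [a_0;a_1,a_2,\dots]$ be its continued
fraction and let $p_k/q_k$ be its convergents. Thus $p_k/q_k < \sigma$ when $k$
is even.

\begin{theorem}\label{sides}
Suppose $\rho$ is irrational. If $k \ge 2$ is even and $a_{k+1} \ge m-1$, then
there is a periodic point $z$ with $T^{q_k}z = R^{p_k}z$. If there are
infinitely many such $k$, then there are periodic orbits of arbitrarily large
minimal period.
\end{theorem}

The next result does not involve the number of sides.

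\begin{theorem}\label{perim}
Suppose $\rho$ is irrational and $a_{k+1} > L/(r\log 4)$ for infinitely many
even $k$. Then there are periodic orbits of arbitrarily large minimal period.
\end{theorem}

Codings of an irrational rotation at infinity were used by Goetz and Quas
\cite{GQ} to find periodic discs for piecewise rotations of two Euclidean
half-planes. Theorem \ref{sides} also starts from such a coding, but the orbit
it produces need not follow the coding.

Let $\mathcal{E}$ be the set of irrational numbers whose partial quotients
$a_1,a_3,a_5,\dots$ are unbounded. Together the three theorems give

\begin{theorem}\label{main}
The set $\mathcal{E}$ has full Lebesgue measure. The conjecture of Dogru and
Tabachnikov holds for $P$ in each of the following cases:
\begin{enumerate}
\item $\rho > 1/3$;
\item $\rho \in \mathcal{E}$;
\item the rotations preserving $P$ have at most two orbits on the set of sides;
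\item $P$ has a rotational symmetry of order $r$ with $L < r \log 4$.
\end{enumerate}
In cases (2), (3) and (4), if $\rho$ is irrational then there are periodic
orbits of arbitrarily large minimal period.
\end{theorem}

Case (3) contains the regular polygons and the centrally symmetric
quadrilaterals of every size. Cases (1), (2) and (4) allow any number of sides
in each sector of symmetry.

\section{Definitions and proofs}

We first recall some facts about translation numbers \cite{KH}. Let $g$ be an
increasing homeomorphism of $\R$ which commutes with $x \mapsto x+1$, and let
$\tau(g) = \lim (g^N(x)-x)/N$. The number $\tau(g)$ is continuous and monotone
in $g$, it is invariant under conjugation, and $\tau(g^j) = j\tau(g)$. It is
the integral of $g(x)-x$ against any invariant probability measure on $\R/\Z$.
For an integer $j$, if $g(x) \le x+j$ at one point then $\tau(g) \le j$, and
likewise with both inequalities reversed.

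We identify a point of $\HH$ with the half-turn about it. Thus
$$\HH = \{ gJg^{-1} : g \in SL_2(\R) \}, \qquad
J = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}.$$
This is one sheet of the hyperboloid $\det A = 1$ in the space of traceless
matrices. For $A,B \in \HH$ we have
$$A^2 = -I, \qquad \tr (AB) = -2\cosh \dist(A,B).$$
The segment from $A$ to $B$ consists of the nonnegative combinations of $A$ and
$B$ which lie in $\HH$. The group $SL_2(\R)$ acts on $\HH$ by conjugation, and
$A$ acts as the half-turn about $A$.

The circle at infinity is the set of lines in $\R^2$. We represent the line
spanned by $u(x) = (\cos \pi x, \sin \pi x)$ by $x \in \R/\Z$, and orient $\HH$
so that $x$ increases counterclockwise. A {\em lift} of $W \in SL_2(\R)$ is a
homeomorphism $\widetilde W$ of $\R$ such that $Wu(x)$ is a positive multiple
of $u(\widetilde W(x))$ for all $x$. If $\tau = \tau(\widetilde W)$ is not an
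integer then $W$ preserves no line, so it is conjugate in $SL_2(\R)$ to a
rotation. In this case $\widetilde W$ is conjugate to the translation by
$\tau$, and
\begin{equation}\label{elliptic}
W = \cos (\pi\tau)\, I + \sin (\pi\tau)\, Z
\end{equation}
where $Z \in \HH$ is the fixed point of $W$.

For $A \in \HH$ let $\widetilde A$ be the lift with
$x < \widetilde A(x) < x+1$. The geodesic from $x$ to $\widetilde A(x)$ passes
through $A$. For $x<y<x+1$, a point $B$ is strictly to the left of the geodesic
from $x$ to $y$ exactly when $\widetilde B(x) > y$. Hence the outer billiard
map at infinity lifts to
$$F(x) = \min_{A \in P} \widetilde A(x),$$
and $\rho = \tau(F)$. Each side of $P$ lies on a geodesic, which we orient so
that $P$ is on its left. Call the initial endpoint of this geodesic, and each
of its lifts to $\R$, a {\em break point}. On the closed interval between two
consecutive break points, $F = \widetilde A$ for one vertex $A$.

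Place the center of $R$ at $J$. We also write $R$ for the rotation of $\R^2$
through $\pi/r$, with lift $x \mapsto x + 1/r$. This translation commutes with
$F$, and modulo $1/r$ there are $m$ break points.

We start with a formula for the side of a geodesic on which a point lies.

\begin{lemma}\label{side}
Let $Z,A,B \in \HH$. If $Z=A$ then $\tr(ZAB) = 0$. If $Z \ne A$, then
$\tr (ZAB)$ is positive, zero or negative according as $B$ is to the left of,
on, or to the right of the geodesic directed from $Z$ to $A$.
\end{lemma}

\begin{proof}
The first claim follows from $A^2=-I$. For the second, conjugate so that $A=J$
and $Z = DJD^{-1}$, where $D$ is diagonal with entries $\lambda^{1/2}$ and
$\lambda^{-1/2}$ and $\lambda>1$. The geodesic from $Z$ to $A$ then runs from
$0$ to $1/2$, and $\tr(ZAB) = (\lambda^{-1}-\lambda)B_{11}$. Since $Bu(0)$ is
the first column of $B$, the number $\widetilde B(0) - 1/2$ has the sign of
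$-B_{11}$.
\end{proof}

Fix integers $p$ and $q \ge 1$ with $\delta := q\sigma - p > 0$. A {\em word}
is a sequence $w = (A_1,\dots,A_q)$ of points of $P$, not necessarily vertices.
Put
$$W = R^{-p}A_q \cdots A_1, \qquad
\widetilde W = \widetilde A_q \circ \dots \circ \widetilde A_1 - \frac pr,
\qquad \tau(w) = \tau(\widetilde W),$$
and let $G = F^q - p/r$. Since $\widetilde W \ge G$, every word satisfies
\begin{equation}\label{lower}
\tau(w) \ge \tau(G) = \delta/r > 0.
\end{equation}
Call the pair $(p,q)$ {\em good} if $\delta>0$ and some word has
$\tau(w) < 1/2$. All of our periodic orbits come from the following
proposition.

\begin{proposition}\label{minimum}
Suppose $(p,q)$ is good. Then a word $(A_1,\dots,A_q)$ which minimizes $\tau$
consists of vertices. If $Z$ is the fixed point of $W$, then $T$ is defined
along the orbit of $Z$, its first $q$ half-turns are about $A_1,\dots,A_q$, and
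$T^qZ$ is the image of $Z$ under $R^p$. In particular $T^{rq}Z = Z$.
\end{proposition}

\begin{proof}
The minimum $\tau$ is attained since $P^q$ is compact, and $0<\tau<1/2$ by
\eqref{lower}. Thus $c = \cos \pi\tau$ and $s = \sin \pi \tau$ are both
positive, and $W = cI + sZ$ by \eqref{elliptic}. Put $Z_1 = Z$ and
$Z_{i+1} = A_iZ_iA_i^{-1}$. As $W$ fixes $Z$, we have $Z_{q+1} = R^pZR^{-p}$.

Fix $i$. Conjugating $W$ by $A_{i-1}\cdots A_1$ gives
$$A_{i-1}\cdots A_1R^{-p}A_q \cdots A_i = cI + sZ_i.$$
Let $w'$ be the word obtained by replacing $A_i$ with a point $B \in P$. The
trace of its matrix is
$$\tr\big( (cI+sZ_i)A_i^{-1}B \big) = 2c\cosh \dist(A_i,B) - s \tr (Z_iA_iB).$$
If $B$ is close to $A_i$ then $\tau \le \tau(w') < 1$, so this trace equals
$2\cos \pi\tau(w') \le 2c$. Therefore
\begin{equation}\label{strict}
s \tr(Z_iA_iB) \ge 2c\,\big(\cosh \dist(A_i,B) - 1\big) > 0
\end{equation}
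for all $B \in P \setminus \{A_i\}$ close to $A_i$. The function
$B \mapsto \tr(Z_iA_iB)$ is linear and vanishes at $A_i$. Since $P$ is convex,
it is positive on all of $P \setminus \{A_i\}$.

By Lemma \ref{side}, $Z_i \ne A_i$ and the whole of $P \setminus \{A_i\}$ is
strictly to the left of the geodesic from $Z_i$ to $A_i$. So $A_i$ is a vertex,
$Z_i \notin P$, and $TZ_i$ is defined and equal to $Z_{i+1}$. Finally $T$
commutes with $R$, which has order $r$ as an isometry, so $T^{rq}Z = Z$.
\end{proof}

We check next that good pairs with large $q$ give long orbits.

\begin{lemma}\label{long}
Suppose $\rho$ is irrational and there are good pairs with $q$ arbitrarily
large. Then there are periodic orbits of arbitrarily large minimal period.
\end{lemma}

\begin{proof}
For a finite sequence of vertices $v = (A_1,\dots,A_d)$ put
$U = \widetilde A_d \circ \dots \circ \widetilde A_1$ and
$e(v) = \tau(U) - d\rho$. Since $U \ge F^d$ we have $e(v) \ge 0$. We claim that
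$e(v) > 0$.

If not, then $U$ is conjugate to the translation by the irrational number
$d\rho$. In the conjugating coordinate $F^d(x) = x + d\rho - \varphi(x)$ with
$\varphi \ge 0$ continuous. The function $\varphi$ is not identically zero,
because $F < \widetilde A_1$ somewhere. Integrating against an $F^d$-invariant
probability measure shows that $\varphi$ vanishes on its support. The support
is then carried into itself by an irrational rotation, so it is the whole
circle. This contradiction proves the claim.

Now take the orbit which Proposition \ref{minimum} gives for a good pair
$(p,q)$. Let $d$ be its minimal period and $v$ the sequence of vertices used in
one period. The composition of the lifts of its first $rq$ half-turns is
$\widetilde W^{\,r} + p$, so
$$\frac{rq}{d}\, e(v) = r\tau(w) + p - q\sigma < \frac r2 .$$
Thus $q < d/(2e(v))$. There are finitely many $v$ of each length, so a bound on
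$d$ would give a bound on $q$.
\end{proof}

It remains to find good pairs. One source is an interval long enough for the
same word to be read twice in succession.

\begin{lemma}\label{square}
Suppose $0 < \delta < 1/2$. Suppose that for some $x$ none of the intervals
$F^j([x,G(x)])$, $0 \le j < q$, contains a break point. Then $(p,q)$ is good.
\end{lemma}

\begin{proof}
Since $\tau(G)>0$ we have $x<G(x)$. On each of the $q$ intervals $F$ is the
lift of a single half-turn. Hence there is a word $w$ with $\widetilde W = G$
on $[x,G(x)]$, and so $\widetilde W^2(x) = G^2(x)$. As $\tau(G^2) < 1$, this
gives $\widetilde W^2(x) < x+1$, whence $\tau(w) \le 1/2$. If $\tau(w) = 1/2$
then $\widetilde W^2$ is the translation by $1$, which we have just excluded.
\end{proof}

From now until the proofs of the theorems, suppose that $\rho$ is irrational.
Poincar\'e's theorem \cite{KH}, applied on the circle $\R/\frac1r\Z$, gives a
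continuous nondecreasing function $h$ with
$$h(x+1/r) = h(x)+1, \qquad h(F(x)) = h(x) + \sigma .$$
The map $F$ is piecewise smooth and $\log F'$ has bounded variation on the
circle. By Denjoy's theorem for such maps \cite[Chapter VI]{H}, $h$ is a
homeomorphism. Put $\delta_k = |q_k\sigma - p_k|$. We will use the standard
relations \cite{Kh}
$$\delta_{k-1} = a_{k+1}\delta_k + \delta_{k+1}, \qquad
\delta_k < \frac 1{q_{k+1}} < \frac{1}{a_{k+1}q_k} \qquad (k \ge 2).$$

\begin{lemma}\label{count}
If $k \ge 2$ is even and $a_{k+1} \ge m-1$, then $(p_k,q_k)$ is good.
\end{lemma}

\begin{proof}
Write $q = q_k$, $a = a_{k+1}$ and $\delta = \delta_k = q\sigma-p_k$. Then
$0<\delta<1/2$. Let $\gamma_1,\dots,\gamma_m \in \R/\Z$ be the images of the
break points under $h$, and let
$$\Gamma = \{ \gamma_i - j\sigma : 1 \le i \le m,\ 0 \le j < q \}.$$
We claim that some arc of the complement of $\Gamma$ is longer than $\delta$.

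By the three distance theorem \cite{So}, the $q$ points $\gamma_1 - j\sigma$
cut the circle into $q - q_{k-1}$ arcs of length $\delta_{k-1}$ and $q_{k-1}$
arcs of length $\delta_{k-1}+\delta$. Recall that $\delta_{k-1} > a\delta$. If
the claim were false, each arc of the first kind would contain at least $a$
further points of $\Gamma$, and each arc of the second kind at least $a+1$.
There are at most $(m-1)q$ further points, so
\begin{equation}\label{budget}
(m-1)q \ge aq + q_{k-1}.
\end{equation}
This is impossible since $a \ge m-1$, and the claim follows.

Choose $y$ such that $[y,y+\delta]$ misses $\Gamma$, and let $x = h^{-1}(y)$.
Then $h$ maps $F^j([x,G(x)])$ onto $[y,y+\delta] + j\sigma$, which contains no
$\gamma_i$ when $0 \le j<q$. Now apply Lemma \ref{square}.
\end{proof}

If there are many sides then every interval $[x,G(x)]$ may be cut. In that case
we weigh each break point by the length of its side.

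\begin{lemma}\label{integral}
For each $\varepsilon \in (0,1)$ there is $\delta_*>0$ with the following
property. If $0< \delta < \delta_*$ and $(p,q)$ is not good, then
$$q\delta \ge (1-\varepsilon)\,\frac{r\log 4}{L}.$$
\end{lemma}

\begin{proof}
Put $b(x) = G(x)-x > 0$. Since $G = h^{-1}(h+\delta)$, the function $b$ is
uniformly small when $\delta$ is small. Choose $\delta_*$ so that $b<1/2$ and
$\pi\cot \pi b \ge (1-\varepsilon)/b$ everywhere.

Away from finitely many points of the circle, $G$ agrees locally with
$\widetilde W$ for some word $w$. There we have
$$Wu(x) = \ell(x)\,u(x+b(x)), \qquad \ell = (G')^{-1/2}.$$
Differentiate this identity, and compute the trace of $W$ in the orthonormal
basis $u(x)$, $u(x+1/2)$. The result is
\begin{equation}\label{trace}
\tr W = (\ell + \ell^{-1})\cos \pi b + \frac{\ell'}{\pi} \sin \pi b .
\end{equation}
We have $\tau(w) \ge 1/2$ because $(p,q)$ is not good, and $\tau(w) \le 1$
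because $\widetilde W(x) < x+1$. If $\tau(w)<1$ then $\tr W \le 0$ by
\eqref{elliptic}. If $\tau(w)=1$ then $W$ has a negative eigenvalue, and again
$\tr W \le 0$. So \eqref{trace} gives
\begin{equation}\label{riccati}
-\frac{\ell'}{\ell} \ge (1+G')\,\pi \cot \pi b \ge (1-\varepsilon)\,\psi,
\qquad \psi := \frac{1+G'}{b}.
\end{equation}

Consider the break point of a side of length $l$ with endpoints $A$ and $A'$.
The product $A^{-1}A'$ is a translation by $2l$ along this side, so the
derivatives of $\widetilde A$ and $\widetilde A'$ at the break point differ by
a factor $e^{2l}$. Near that point $F$ is the minimum of these two functions,
so $\log F'$ jumps down by $2l$. By the chain rule the jumps of $\log \ell$
around $\R/\Z$ add up to $qL$. Since $\ell$ is periodic, integrating
\eqref{riccati} yields
\begin{equation}\label{total}
qL \ge (1-\varepsilon)\int_0^1 \psi .
\end{equation}

Finally we bound this integral from below. Fix $x$ and put
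$\alpha = G(x)-x$ and $\beta = G^2(x) - G(x)$. For $y \in [x,G(x)]$ we have
both $b(y) \le G^2(x) - y$ and $b(y) \le G(y) - x$. Hence
$$\int_x^{G(x)} \psi \ \ge\ \int_x^{G(x)} \frac{dy}{G^2(x)-y}
+ \int_x^{G(x)} \frac{G'(y)\,dy}{G(y)-x}
= \log \frac{(\alpha+\beta)^2}{\alpha\beta} \ge \log 4 .$$
Thus the integral of $\psi$ over $[x,G^N(x)]$ is at least $N\log 4$. The length
of this interval is asymptotic to $N\delta/r$, and $\psi$ is periodic, so
$\int_0^1\psi \ge r\log 4/\delta$. With \eqref{total} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Take $r=1$ and $q = 2p+1$, so that $\delta>0$. Let $A$ be an interior point of
$P$. The word $(A,\dots,A)$ has $\tau = q/2-p = 1/2$. The word
$(B,C,A,\dots,A)$ has matrix $W = -ACB$. By Lemma \ref{side} we can choose
$B,C \in P$ arbitrarily close to $A$ with $\tr(ACB)<0$. Then $\tau$ is close to
$1/2$ and $2\cos\pi\tau = \tr W > 0$, so $\tau<1/2$. Thus $(p,q)$ is good and
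Proposition \ref{minimum} applies. When $q=3$ the period is exactly three,
since $T$ has no fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sides}]
The first statement follows from Lemma \ref{count} and Proposition
\ref{minimum}, and the second from Lemma \ref{long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perim}]
Let $a$ be the least integer greater than $L/(r\log 4)$, and choose
$\varepsilon$ with $(1-\varepsilon)\, r\log 4/L > 1/a$. For infinitely many
even $k$ we have $q_k\delta_k < 1/a_{k+1} \le 1/a$. Since $\delta_k \to 0$,
Lemma \ref{integral} shows that $(p_k,q_k)$ is good for all large such $k$. Now
apply Lemma \ref{long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given any values of $a_1,\dots,a_k$, the conditional Lebesgue measure of the
event $a_{k+1} > M$ is at least a positive constant depending only on $M$
\cite{Kh}. So for each $M$ the numbers with $a_1,a_3,\ldots \le M$ form a null
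set, and $\mathcal{E}$ has full measure.

If $\rho$ is rational there is a periodic orbit at infinity, so suppose it is
irrational. Case (1) is Theorem \ref{odd}. Case (2) is Theorem \ref{sides} with
$r=1$. In case (3) let $r$ be the order of the rotation group of $P$. Then
$m \le 2$, and $a_{k+1} \ge m-1$ for every $k$. In case (4) the hypothesis of
Theorem \ref{perim} holds for every $k$.
\end{proof}

\section{Extensions}\label{ext}

Symmetry is not the only way to lower $m$. Suppose that the points
$\gamma_1,\dots,\gamma_m$ in the proof of Lemma \ref{count} lie on $m'$ orbits
of the rotation by $\sigma$. Then $\Gamma$ has at most $m'q+N$ points, with $N$
independent of $k$. The left side of \eqref{budget} becomes $(m'-1)q+N$, so
Theorem \ref{sides} holds with $m'$ in place of $m$ once $q_{k-1}>N$. In
particular the conjecture holds for every polygon whose break points lie on at
most two orbits of the map at infinity.

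By the results above, a counterexample with $n$ sides must have an irrational
rotation number $\rho<1/3$ whose partial quotients satisfy
$$a_3,\ a_5,\ a_7,\ \ldots\ \le\ n-2,$$
with all but finitely many of them at most $L/\log 4$. We have not excluded
such polygons, even for $n=4$. The obstacle is the bound $\tau<1/2$. It is what
makes $c$ positive in \eqref{strict}, and without it a minimizing word may
contain interior points of the sides. We do not expect good pairs to exist for
every polygon, so the remaining cases probably require orbits which are not
minimizers.

\end{document}
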